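\documentclass[11pt]{article}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb,amsthm,esint}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Hd}{\mathcal{H}^{d}}
\newcommand{\W}{W^{1}_{p}(\mathbb{R}^{n})}
\newcommand{\Lloc}{L_{1}^{\rm loc}(\mu_{0})}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the trace theorem for Sobolev $W_{p}^{1}$-spaces\\ on $d$-thick closed subsets of $\mathbb{R}^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $S\subset\Rn$ be closed and $d$-thick, and let $\max\{1,n-d\}<p<\infty$. Tyulenev and Vodop'yanov described the trace space $\W|_{S}$ intrinsically and showed that the trace operator has a bounded linear right inverse. We give a short proof of their theorem in the whole range of parameters. The extension is a telescoping series of normalized convolutions. One maximal function bounds, pointwise, both the gradients of the partial sums and the remainders. The first bound gives the Sobolev norm of the extension, and the second identifies its trace. The proof uses no Whitney decomposition and no estimates for potentials, and Fubini's theorem takes the place of covering arguments.

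\section{Introduction}

In 1934 Whitney \cite{W} began the study of the restrictions of smooth functions to closed subsets of $\Rn$. For the space $\W$ with $p>n$, Shvartsman \cite{Shv2} described the restrictions to an arbitrary closed set. For $p\le n$ Sobolev functions need not be continuous, and the size of the set matters. Tyulenev and Vodop'yanov \cite{TV1,TV2} solved the problem for $d$-thick sets with $d>n-p$. The purpose of this paper is to prove their theorem in a few pages from textbook facts.

\subsection{Main results}

We write $B(x,r)$ for the closed Euclidean ball and $Q(x,r)$ for the closed cube $x+[-r,r]^{n}$. The symbols $\Hd$ and $\Hd_{\infty}$ stand for Hausdorff measure and Hausdorff content. Thus $\Hd_{\infty}(E)=\inf\sum r_{j}^{d}$, over all at most countable coverings of $E$ by balls $B(x_{j},r_{j})$. For $d\in[0,n]$, a set $S$ is \textit{$d$-thick} if, for some $\varepsilon>0$,
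$$
\Hd_{\infty}(S\cap B(x,r))\ge\varepsilon r^{d},\qquad x\in S,\quad 0<r\le1.
$$

Let $p>\max\{1,n-d\}$. Each $F\in\W$ has a Borel representative for which $\Hd$-almost every point is a Lebesgue point, and we always use such a representative. Its restriction to $S$, taken modulo $\Hd$-null sets, is the \textit{$d$-trace} $\Tr|_{S}[F]=F|_{S}$. The traces form the space $\W|_{S}$, normed by
$$
\|f|\W|_{S}\|:=\inf\{\|F|\W\|:\ F|_{S}=f\}.
$$

\textbf{Problem A.} \textit{Describe the space $\W|_{S}$ and its norm in terms of $S$ and the values of functions on $S$.}

\textbf{Problem B.} \textit{Find a bounded linear right inverse of $\Tr|_{S}$.}

\smallskip
The solution is stated with three notions from \cite{TV1}. First, Borel measures $\mu_{k}$, $k\in\mathbb{N}_{0}$, supported in $S$ form a \textit{$d$-regular system} if, for some $C_{1},C_{2}>0$ and all $k$,
\begin{align}
&\mu_{k}(B(x,r))\le C_{1}r^{d},\qquad x\in\Rn,\quad 0<r\le2^{-k};\label{M1}\\
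&\mu_{k}(B(x,2^{-k}))\ge C_{2}2^{-kd},\qquad x\in S;\label{M2}\\
&\mu_{k}\le\mu_{k+1}\le2^{n-d}\mu_{k}.\label{M3}
\end{align}

Second, define the integer $k(r)$ by $2^{-k(r)}\le r<2^{1-k(r)}$. For $f\in\Lloc$, $x\in S$ and $t\ge0$, the \textit{Calder\'on-type maximal function} is
$$
f^{\sharp}(x,t):=\sup_{t<r<1}\frac1r\fint_{Q(x,r)}\Bigl|f-\fint_{Q(x,r)}f\,d\mu_{k(r)}\Bigr|\,d\mu_{k(r)}.
$$
Here $\fint$ denotes the mean value, and an empty supremum is zero.

Third, for $\lambda\in(0,1)$ and $k\in\mathbb{N}_{0}$, the \textit{porous part} of $S$ at scale $2^{-k}$ is
$$
S_{k}(\lambda):=\{x\in S:\ Q(y,\lambda2^{-k})\cap S=\emptyset\text{ for some }y\in Q(x,2^{-k})\}.
$$

With $dx$ denoting Lebesgue measure, put
\begin{equation}\label{N}
\begin{split}
\mathcal{N}_{S,p,\lambda}[f]:={}&\|f|L_{p}(\mu_{0})\|+\Bigl(\int_{S}f^{\sharp}(x,0)^{p}\,dx\Bigr)^{1/p}\\
&+\Bigl(\sum_{k=1}^{\infty}2^{k(d-n)}\int_{S_{k}(\lambda)}f^{\sharp}(x,2^{-k})^{p}\,d\mu_{k}(x)\Bigr)^{1/p}.
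\end{split}
\end{equation}

\begin{Th}[Tyulenev and Vodop'yanov]\label{main}
Let $d\in[0,n]$, $\max\{1,n-d\}<p<\infty$ and $\lambda\in(0,1)$. Every nonempty closed $d$-thick set $S\subset\Rn$ carries a $d$-regular system of measures, and for each such system the following holds.

A function $f:S\to\mathbb{R}$ lies in $\W|_{S}$ if and only if $f\in\Lloc$, $\mathcal{N}_{S,p,\lambda}[f]<\infty$, and
\begin{equation}\label{Leb}
\lim_{r\to0}\fint_{Q(x,r)}|f(y)-f(x)|\,d\mu_{k(r)}(y)=0\quad\text{for $\Hd$-a.e. }x\in S.
\end{equation}
In that case $\|f|\W|_{S}\|\sim\mathcal{N}_{S,p,\lambda}[f]$, with constants depending only on $n,d,p,\lambda,C_{1},C_{2}$. Moreover, $\Tr|_{S}$ has a bounded linear right inverse $\Ext:\W|_{S}\to\W$.
\end{Th}

\begin{Remark}
The preprint \cite{TV1} has $2^{-k}$ in place of $2^{-kd}$ in \eqref{M2}, and it omits the weight $2^{k(d-n)}$ from \eqref{N}. These are misprints. Its proofs use the expressions given here (see Corollary 3.1 and Lemma 4.4 there), as does the later restatement in \cite[Section 1]{T1}.

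The weight cannot be dropped. Let $S$ be a coordinate hyperplane, $n\ge2$, $d=n-1$, and let every $\mu_{k}$ be surface measure. Then $S_{k}(\lambda)=S$. For a nonzero $f\in C_{0}^{\infty}(S)$ the integrals in the series are positive and nondecreasing in $k$, so the unweighted series diverges.
\end{Remark}

\subsection{Sets with porous boundary}

A closed set $T$ is \textit{porous} if $T_{k}(\lambda)=T$ for some $\lambda\in(0,1)$ and all $k\in\mathbb{N}_{0}$. Put
$$
\Sigma_{k}:=\{x\in S:\ Q(x,2^{-k})\cap\partial S\ne\emptyset\},\qquad
\mathcal{E}_{k}(x):=\inf_{a\in\mathbb{R}}\fint_{Q(x,2^{-k})}|f-a|\,d\mu_{k}.
$$
The second criterion of \cite{TV1} follows from the same argument with little extra work.

\begin{Th}[Tyulenev and Vodop'yanov]\label{second}
If $\partial S$ is porous with parameter $\lambda$, then Theorem \ref{main} remains true when the last term of \eqref{N} is replaced by
\begin{equation}\label{R}
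\Bigl(\sum_{k=0}^{\infty}2^{k(p+d-n)}\int_{\Sigma_{k}}\mathcal{E}_{k}^{p}\,d\mu_{k}\Bigr)^{1/p}.
\end{equation}
\end{Th}

\subsection{Brief overview of earlier results and proofs}

Traces on Ahlfors regular sets were described in \cite{JW,Shv1,IV}. Thick sets were introduced by Rychkov \cite{Ry}, whose extension theorem covers $\W$ when $d>n-1$.

The proof of Theorem \ref{main} in \cite{TV1} builds the extension from Whitney cubes and their reflections. It bounds the Sobolev norm through Haj\l asz's pointwise characterization, by a case analysis over pairs of points, and it identifies the trace by a separate covering argument. The direct part uses a trace inequality for Riesz potentials and a fractional maximal theorem. The journal version \cite{TV2} has 52 pages.

Tyulenev \cite{T3} later treated metric measure spaces by another method, in a more general paper of 80 pages. There the extension is the weak limit of an approximating sequence. The argument involves a further functional, a supremum over disjoint families of balls, and a separate study of pointwise behaviour precedes the identification of the trace. Related constructions for arbitrary compact sets, with a loss in the exponent, are in \cite{T2}. Chikalov \cite{Ch} has recently described the traces on thick sets of Besov and Lizorkin--Triebel spaces of smoothness less than one.

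Several ideas below are borrowed. From \cite{T2,T3} we take the construction of the extension scale by scale, and the use of a maximal function of Calder\'on's type \cite{Cal} defined on the whole space. From \cite{TV1} we take the outline of the direct part and the geometric observation in Lemma \ref{Lg} (Lemma 3.7 there). Normalized averages were used for Lipschitz extension in \cite{BB,BDS}. The telescoping in Lemma \ref{LP} is standard. The Appendix adapts the proof of Frostman's lemma by flows on trees; see \cite[Section 4.4]{MP}.

The simplification has three sources.
\begin{enumerate}
\item For the operator \eqref{Ext}, the quotient rule and one summation by parts give the pointwise bounds \eqref{two}. These yield both the norm and the trace of the extension.
\item Every passage between integrals over $S$ and over $\Rn$ is an application of Fubini's theorem. This includes the Poincar\'e-type inequality, which therefore needs no potentials.
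\item All the measures $\mu_{k}$ are given by one formula, with no passage to weak limits.
\end{enumerate}

\subsection{Plan of the paper}

Section 2 lists the four classical theorems that we quote. Section 3 treats the measures, the maximal functions and porosity. Theorem \ref{main} is proved in Section 4 and Theorem \ref{second} in Section 5. The Appendix constructs a $d$-regular system.

\section{Preliminaries}

Until the Appendix, $d,p,\lambda,S$ and $\{\mu_{k}\}$ are fixed as in Theorem \ref{main}. We write $A\lesssim B$ if $A\le CB$ with $C=C(n,d,p,\lambda,C_{1},C_{2})$. Distances are taken in the maximum norm $\|\cdot\|$. We put
$$
Q_{k}(x):=Q(x,2^{-k}),\qquad \delta(z):=\dist(z,S),\qquad F_{Q}:=\fint_{Q}F\,dx.
$$
By $\widetilde z$ we denote any point of $S$ nearest to $z$. If $Q=Q(x,r)$, then $2Q:=Q(x,2r)$.

\begin{Th}[{\cite[Chapter I]{St}}]\label{HL}
The operator $\operatorname{M}[h](z):=\sup_{Q\ni z}\fint_{Q}|h|\,dx$, where $Q$ runs over cubes, is bounded on $L_{s}(\Rn)$ for $s>1$.
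\end{Th}

\begin{Th}[{\cite[(7.45)]{GT}}]\label{Poin}
If $F\in\W$ and $Q=Q(x,r)$, then $\fint_{Q}|F-F_{Q}|\,dz\le C(n)\,r\fint_{Q}|\nabla F|\,dz$.
\end{Th}

\begin{Th}[{\cite[Sections 5.1 and 6.2]{AH}}]\label{FZ}
If $d>n-p$, then each $F\in\W$ has a representative for which $\Hd$-almost every point is a Lebesgue point.
\end{Th}

\begin{Th}[{\cite[Section 2.4.3]{EG}}]\label{dens}
If $h\in L_{1}(\Rn)$ and $0\le s<n$, then $r^{-s}\int_{Q(x,r)}|h|\,dz\to0$ as $r\to0$ for $\mathcal{H}^{s}$-almost every $x$.
\end{Th}

We use the last theorem only in the following form. If $g\in L_{p}(\Rn)$, then
\begin{equation}\label{small}
\lim_{r\to0}\ r\fint_{Q(x,r)}|g|\,dz=0\quad\text{for $\Hd$-a.e. }x.
\end{equation}
Indeed, the $p$th power of this quantity is at most $r^{p-n}\int_{Q(x,r)}|g|^{p}\,dz$. That tends to zero everywhere if $p\ge n$, and outside an $\mathcal{H}^{n-p}$-null set if $p<n$.

\section{Main tools}

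\subsection{$d$-regular systems of measures}

By \eqref{M3}, all the $\mu_{k}$ have the same null sets and the same locally integrable functions. By \eqref{M1}, every $\Hd$-null set is $\mu_{k}$-null.

\begin{Lm}
Let $c\ge1$, $k\in\mathbb{N}_{0}$, and let $h\ge0$ be a Borel function. With constants depending also on $c$,
\begin{gather}
\mu_{k}(Q(x,c2^{-k}))\lesssim2^{-kd}\ \ (x\in\Rn),\qquad
\mu_{k}(Q(x,2^{-k}/c))\gtrsim2^{-kd}\ \ (x\in S),\label{size}\\
\int_{S}\int_{Q(x,c2^{-k})}h(z)\,dz\,d\mu_{k}(x)\lesssim2^{-kd}\int_{\Rn}h\,dz,\label{F1}\\
\int_{\Rn}\int_{Q(z,c2^{-k})}h(x)\,d\mu_{k}(x)\,dz\lesssim2^{-kn}\int_{S}h\,d\mu_{k}.\label{F2}
\end{gather}
\end{Lm}

\begin{proof}
For the upper bound in \eqref{size}, cover the cube by boundedly many balls of radius $2^{-k}$. For the lower bound, take the least $m$ with $2^{m}\ge c$. Then $\mu_{k}(Q(x,2^{-k}/c))\ge2^{-mn}\mu_{k+m}(B(x,2^{-k-m}))$, and \eqref{M2} applies. The other two inequalities follow by changing the order of integration.
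\end{proof}

\subsection{Calder\'on-type maximal functions}

\begin{Def}
For $f\in\Lloc$ and $z\in\Rn$ put $\omega_{1}(z):=\int_{Q_{0}(z)}|f|\,d\mu_{0}$ and
$$
\omega_{k}(z):=2^{k(2d+1)}\int_{Q_{k}(z)}\int_{Q_{k}(z)}|f(y)-f(y')|\,d\mu_{k}(y)\,d\mu_{k}(y'),\qquad k\ge2.
$$
Let $f^{*}:=\sup_{k\ge2}\omega_{k}$ and $g_{f}:=\omega_{1}+f^{*}$.
\end{Def}

Let $k\ge2$. Then $\omega_{k}(z)=0$ when $\delta(z)>2^{-k}$. Also, by \eqref{size},
\begin{equation}\label{const}
\omega_{k}(z)\lesssim2^{k(d+1)}\int_{Q_{k}(z)}|f-a|\,d\mu_{k}\qquad\text{for every }a\in\mathbb{R}.
\end{equation}

\begin{Lm}\label{Lstar}
If $x\in S$ and $\|x-z\|\le2\delta(z)$, then $f^{*}(z)\lesssim f^{\sharp}(x,\delta(z))$. Moreover,
\begin{equation}\label{reduce}
\int_{\Rn}g_{f}^{p}\,dz\lesssim\int_{S}|f|^{p}\,d\mu_{0}+\int_{S}f^{\sharp}(z,0)^{p}\,dz+\int_{\Rn\setminus S}(f^{*})^{p}\,dz.
\end{equation}
\end{Lm}

\begin{proof}
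Let $k\ge2$ with $\delta(z)\le2^{-k}$, and put $r=3\cdot2^{-k}$. Then $\delta(z)<r<1$, $k(r)=k-1$ and $Q_{k}(z)\subset Q(x,r)$. By \eqref{const}, \eqref{M3} and \eqref{size},
$$
\omega_{k}(z)\lesssim\frac1r\fint_{Q(x,r)}|f-a|\,d\mu_{k(r)}.
$$
Taking $a=\fint_{Q(x,r)}f\,d\mu_{k(r)}$ proves the first claim. In particular $f^{*}\lesssim f^{\sharp}(\cdot,0)$ on $S$. H\"older's inequality gives $\omega_{1}(z)^{p}\lesssim\int_{Q_{0}(z)}|f|^{p}\,d\mu_{0}$, so \eqref{reduce} follows from \eqref{F2}.
\end{proof}

\subsection{Porous sets}

The next two lemmas compare integrals over the porous parts of $S$ with integrals over the complement of $S$, one in each direction.

\begin{Lm}\label{Lg}
For every $f\in\Lloc$ we have $\|g_{f}|L_{p}(\Rn)\|\lesssim\mathcal{N}_{S,p,\lambda}[f]$.
\end{Lm}

\begin{proof}
We must estimate the last term of \eqref{reduce}. Since $f^{*}=0$ where $\delta>1/4$, it suffices to consider the layers $\{2^{-k}\le\delta<2^{1-k}\}$ with $k\ge2$.

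Let $z$ lie in the $k$th layer, and put $\eta=(1-\lambda)/2$. Let $y$ be the point of the segment $[\widetilde z,z]$ at distance $(1-\eta)2^{-k}$ from $\widetilde z$. Then
$$
\delta(y)\ge\delta(z)-\|z-y\|=(1-\eta)2^{-k}>\lambda2^{-k}.
$$
Every $x\in S\cap Q(\widetilde z,\eta2^{-k})$ satisfies $\|x-y\|\le2^{-k}$, and hence lies in $S_{k}(\lambda)$. It also satisfies $\|x-z\|\le2\delta(z)<2^{2-k}$, so $f^{*}(z)\lesssim f^{\sharp}(x,2^{-k})$ by Lemma \ref{Lstar}. Averaging over these $x$ and using \eqref{size}, we get
$$
f^{*}(z)^{p}\lesssim2^{kd}\int_{S_{k}(\lambda)\cap Q_{k-2}(z)}f^{\sharp}(x,2^{-k})^{p}\,d\mu_{k}(x).
$$
By \eqref{F2}, the integral of $(f^{*})^{p}$ over the $k$th layer is at most a constant times the $k$th term of the series in \eqref{N}.
\end{proof}

\begin{Lm}\label{Lholes}
Let $T\subset\Rn$ be closed and nonempty, and let $0\le G\in L_{p}(\Rn)$. For $k\in\mathbb{N}_{0}$ let $h_{k}\ge0$ be a Borel function on a Borel set $E_{k}\subset S$. Suppose that, for each $x\in E_{k}$,

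{\rm(a)} $h_{k}(x)\le G(z)$ for all $z\in Q_{k-1}(x)$;

{\rm(b)} some $y$ satisfies $\|y-x\|\le\frac32\,2^{-k}$ and $\lambda2^{-k}\le\dist(y,T)\le2^{-k}$.

\noindent Then
$$
\sum_{k=0}^{\infty}2^{k(d-n)}\int_{E_{k}}h_{k}^{p}\,d\mu_{k}\lesssim\int_{\Rn}G^{p}\,dz.
$$
\end{Lm}

\begin{proof}
Put $\Lambda_{k}:=\{z:\lambda2^{-k-1}\le\dist(z,T)\le2^{1-k}\}$. For $x$ and $y$ as in (b), the cube $Q(y,\lambda2^{-k-1})$ lies in $\Lambda_{k}\cap Q_{k-1}(x)$. Averaging (a) over this cube gives
$$
h_{k}(x)^{p}\lesssim2^{kn}\int_{\Lambda_{k}\cap Q_{k-1}(x)}G^{p}\,dz.
$$
By \eqref{F1}, the $k$th term of the series is $\lesssim\int_{\Lambda_{k}}G^{p}\,dz$. No point belongs to more than $3+\log_{2}(1/\lambda)$ of the sets $\Lambda_{k}$.
\end{proof}

\section{Proof of the main result}

\subsection{Extension operator}

Fix $\varphi\in C_{0}^{\infty}(\Rn)$ with $\chi_{Q(0,3/4)}\le\varphi\le\chi_{Q(0,1)}$, and put $\varphi_{k}(z):=\varphi(2^{k}z)$. For $f\in\Lloc$ let
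$$
A_{1}:=0,\qquad D_{k}:=\varphi_{k}*\mu_{k},\qquad A_{k}:=\frac{\varphi_{k}*(f\mu_{k})}{D_{k}},\quad k\ge2.
$$
Put $U_{k}:=\{\delta\le2^{-k-1}\}$. If $z\in U_{k}$, then $\varphi_{k}(z-\cdot)=1$ on $Q_{k+2}(\widetilde z)$. Hence, by \eqref{size},
\begin{equation}\label{D}
D_{k}\gtrsim2^{-kd}\quad\text{on }U_{k},
\end{equation}
and $A_{k}$ is smooth in a neighbourhood of $U_{k}$. The Lipschitz function
$$
\psi_{k}:=\min\{1,\max\{0,\,2-2^{k+2}\delta\}\}
$$
equals $1$ on $U_{k+1}$ and $0$ outside $U_{k}$. It satisfies $|\nabla\psi_{k}|\lesssim2^{k}\chi_{U_{k}\setminus U_{k+1}}$ almost everywhere.

\begin{Def}
With the $k$th term understood to be zero outside $U_{k}$, set
\begin{equation}\label{Ext}
\Ext[f]:=\sum_{k=2}^{\infty}\psi_{k}\,(A_{k}-A_{k-1}).
\end{equation}
\end{Def}

Each term is locally Lipschitz on $\Rn$, is linear in $f$, and does not change when $f$ is altered on an $\Hd$-null set.

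\subsection{Pointwise estimates of the extension}

\begin{Lm}\label{LA}
For $k\ge2$ we have $|\nabla A_{k}|+2^{k}|A_{k}-A_{k-1}|\lesssim g_{f}$ on $U_{k}$.
\end{Lm}

\begin{proof}
Let $z\in U_{k}$. The quotient rule gives
$$
\nabla A_{k}(z)=\iint\frac{\nabla\varphi_{k}(z-y)\,\varphi_{k}(z-y')}{D_{k}(z)^{2}}\,\bigl(f(y)-f(y')\bigr)\,d\mu_{k}(y)\,d\mu_{k}(y').
$$
So $|\nabla A_{k}(z)|\lesssim\omega_{k}(z)$ by \eqref{D}. For $k\ge3$,
$$
(A_{k}-A_{k-1})(z)=\iint\frac{\varphi_{k}(z-y)\,\varphi_{k-1}(z-y')}{D_{k}(z)D_{k-1}(z)}\,\bigl(f(y)-f(y')\bigr)\,d\mu_{k}(y)\,d\mu_{k-1}(y').
$$
By \eqref{D} and \eqref{M3}, the modulus of this is $\lesssim2^{-k}\omega_{k-1}(z)$. For $k=2$ the same two inequalities give $|A_{2}(z)|\lesssim\omega_{1}(z)$.
\end{proof}

\begin{Th}\label{inverse}
Suppose that $g_{f}\in L_{p}(\Rn)$. Then \eqref{Ext} converges in $L_{p}(\Rn)$ to a function $F\in\W$ with $\|F|\W\|\lesssim\|g_{f}|L_{p}(\Rn)\|$. If $f$ also satisfies \eqref{Leb}, then $F|_{S}=f$.
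\end{Th}

\begin{proof}
\textit{Step 1: the norm.} Let $F^{m}$ be the sum of the terms of \eqref{Ext} with $k\le m$. By Lemma \ref{LA}, the $k$th term is $\lesssim2^{-k}g_{f}$ in modulus. So the series converges almost everywhere and in $L_{p}$, and $|F^{m}|\lesssim g_{f}$. Summation by parts gives, almost everywhere,
$$
\nabla F^{m}=\sum_{k=2}^{m}(A_{k}-A_{k-1})\nabla\psi_{k}
+\Bigl[\,\sum_{k=2}^{m-1}(\psi_{k}-\psi_{k+1})\nabla A_{k}+\psi_{m}\nabla A_{m}\Bigr].
$$
The sets $U_{k}\setminus U_{k+1}$ are disjoint, so at almost every point the first sum has at most one nonzero term. In the bracket the coefficients are nonnegative, their sum is $\psi_{2}\le1$, and the coefficient of $\nabla A_{k}$ vanishes outside $U_{k}$. Lemma \ref{LA} therefore yields
\begin{equation}\label{two}
|\nabla F^{m}|\lesssim g_{f},\qquad|F-F^{m}|\lesssim2^{-m}g_{f}\qquad\text{a.e. in }\Rn.
\end{equation}
Thus $\{F^{m}\}$ is bounded in $\W$ and tends to $F$ in $L_{p}$. As $1<p<\infty$, weak compactness gives $F\in\W$ with the stated bound.

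\textit{Step 2: the trace.} Let $x\in S$ and $z\in Q_{m+2}(x)$. Then $z\in U_{m+1}$, so $\psi_{k}(z)=1$ for $k\le m$, and $F^{m}(z)=A_{m}(z)$. Since $Q_{m}(z)\subset Q_{m-1}(x)$, it follows from \eqref{D}, \eqref{M3} and \eqref{size} that
$$
|F^{m}(z)-f(x)|\lesssim2^{md}\int_{Q_{m}(z)}|f-f(x)|\,d\mu_{m}\lesssim\fint_{Q_{m-1}(x)}|f-f(x)|\,d\mu_{m-1}.
$$
Together with \eqref{two}, this gives
$$
\fint_{Q_{m+2}(x)}|F-f(x)|\,dz\lesssim2^{-m}\fint_{Q_{m+2}(x)}g_{f}\,dz+\fint_{Q_{m-1}(x)}|f-f(x)|\,d\mu_{m-1}.
$$
By \eqref{small} and \eqref{Leb}, the right side tends to zero as $m\to\infty$ for $\Hd$-almost every $x\in S$. If such an $x$ is a Lebesgue point of $F$, then $F(x)=f(x)$. By Theorem \ref{FZ}, $F|_{S}=f$.
\end{proof}

\subsection{A Poincar\'e-type inequality}

\begin{Lm}\label{LP}
Let $\max\{1,n-d\}<q\le p$ and $F\in\W$. For every cube $Q=Q(x,r)$ with $x\in\Rn$ and $0<r\le1$,
\begin{equation}\label{P}
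\int_{Q}|F-F_{2Q}|^{q}\,d\mu_{k(r)}\lesssim r^{q+d-n}\int_{2Q}|\nabla F|^{q}\,dz,
\end{equation}
with a constant depending also on $q$.
\end{Lm}

\begin{proof}
Put $k=k(r)$, $I=\int_{2Q}|\nabla F|^{q}\,dz$ and $F_{j}(y)=F_{Q_{j}(y)}$. For $y\in Q$ and $j\ge k$ we have $Q_{j}(y)\subset2Q$. Theorem \ref{Poin} and H\"older's inequality give
$$
|F_{k}(y)-F_{2Q}|^{q}\lesssim r^{q-n}I,\qquad
|F_{j+1}(y)-F_{j}(y)|^{q}\lesssim2^{-j(q-n)}\int_{Q_{j}(y)}\chi_{2Q}|\nabla F|^{q}\,dz.
$$
Integrate over $Q$ with respect to $\mu_{k}$. Using \eqref{size} for the first inequality, and $\mu_{k}\le\mu_{j}$ with \eqref{F1} for the second, we get
$$
\int_{Q}|F_{k}-F_{2Q}|^{q}\,d\mu_{k}\lesssim r^{q+d-n}I,\qquad
\int_{Q}|F_{j+1}-F_{j}|^{q}\,d\mu_{k}\lesssim2^{-j(q+d-n)}I.
$$
By Theorem \ref{FZ}, $F_{j}\to F$ at $\mu_{k}$-almost every point. Since $q+d-n>0$, Minkowski's inequality and the summation of a geometric series give \eqref{P}.
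\end{proof}

\subsection{Trace norm}

\begin{Th}\label{direct}
If $F\in\W$ and $f=F|_{S}$, then $f\in L_{p}(\mu_{0})$, condition \eqref{Leb} holds, and $\mathcal{N}_{S,p,\lambda}[f]\lesssim\|F|\W\|$.
\end{Th}

\begin{proof}
\textit{Step 1.} For $Q=Q(x,1)$, inequality \eqref{P} with $q=p$ and \eqref{size} give
$$
\int_{Q}|f|^{p}\,d\mu_{0}\lesssim\int_{2Q}\bigl(|F|^{p}+|\nabla F|^{p}\bigr)\,dz.
$$
Summing over $x\in\mathbb{Z}^{n}$ bounds the first term of \eqref{N}.

\textit{Step 2.} Let $q$ be the midpoint of the interval $(\max\{1,n-d\},p)$, and put $G:=(\operatorname{M}[|\nabla F|^{q}])^{1/q}$. By Theorem \ref{HL}, $\|G|L_{p}(\Rn)\|\lesssim\|F|\W\|$. If $Q=Q(x,r)$ with $x\in S$ and $0<r\le1$, then $\mu_{k(r)}(Q)\gtrsim r^{d}$. So H\"older's inequality and \eqref{P} give
\begin{equation}\label{key}
\fint_{Q}|f-F_{2Q}|\,d\mu_{k(r)}\lesssim r\,G(z)\qquad\text{for all }z\in2Q.
\end{equation}
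In particular,
$$
\fint_{Q}|f-f(x)|\,d\mu_{k(r)}\lesssim|F_{2Q}-f(x)|+r\fint_{Q}G\,dz.
$$
Now \eqref{Leb} follows from Theorem \ref{FZ} and \eqref{small}.

\textit{Step 3.} Replacing $F_{2Q}$ by $\fint_{Q}f\,d\mu_{k(r)}$ at most doubles the left side of \eqref{key}. Hence
$$
f^{\sharp}(x,t)\lesssim G(z)\qquad\text{whenever }x\in S,\ \|z-x\|\le2t.
$$
The case $t=0$ bounds the second term of \eqref{N}. For the third term apply Lemma \ref{Lholes} with $T=S$, $E_{k}=S_{k}(\lambda)$, $h_{k}=f^{\sharp}(\cdot,2^{-k})$ and a constant multiple of $G$. Condition (b) holds by the definition of $S_{k}(\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

A $d$-regular system exists by Theorem \ref{Frostman} below. Fix any such system.

\textit{Necessity.} Let $f\in\W|_{S}$. Theorem \ref{direct} gives \eqref{Leb} and, on taking the infimum over all extensions, $\mathcal{N}_{S,p,\lambda}[f]\lesssim\|f|\W|_{S}\|$.

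\textit{Sufficiency.} Let $f\in\Lloc$ satisfy \eqref{Leb} and $\mathcal{N}_{S,p,\lambda}[f]<\infty$. By Lemma \ref{Lg} and Theorem \ref{inverse}, $\Ext[f]$ belongs to $\W$ and has trace $f$, and
$$
\|f|\W|_{S}\|\le\|\Ext[f]|\W\|\lesssim\|g_{f}|L_{p}(\Rn)\|\lesssim\mathcal{N}_{S,p,\lambda}[f].
$$
The two parts together give the equivalence of norms and the boundedness of the linear right inverse $\Ext$.\qed

\begin{Remark}
In \cite{TV2} traces are defined up to sets of zero $(1,p)$-capacity, and \eqref{Leb} is required outside such a set. The proof above applies unchanged under that convention. The only exceptional sets it introduces are those of Theorem \ref{FZ} and of \eqref{small}. Both have zero capacity, and sets of zero capacity are $\Hd$-null; see \cite[Sections 5.1 and 6.2]{AH}.
\end{Remark}

\section{The criterion for sets with porous boundary}

\begin{proof}[Proof of Theorem \ref{second}]
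If $\partial S=\emptyset$, then $S=\Rn$ and both series vanish. Assume that $\partial S\ne\emptyset$. By \eqref{reduce} and Theorems \ref{inverse} and \ref{direct}, two estimates suffice.

\textit{Step 1: if $f=F|_{S}$, then \eqref{R} is $\lesssim\|F|\W\|$.} By \eqref{key}, $2^{k}\mathcal{E}_{k}(x)\lesssim G(z)$ for $z\in Q_{k-1}(x)$. Given $x\in\Sigma_{k}$, choose $x'\in\partial S\cap Q_{k}(x)$. Porosity provides $y\in Q_{k+1}(x')$ with $\dist(y,\partial S)>\lambda2^{-k-1}$. So Lemma \ref{Lholes} applies with $T=\partial S$, $E_{k}=\Sigma_{k}$, $h_{k}=2^{k}\mathcal{E}_{k}$, and $\lambda/2$ in place of $\lambda$.

\textit{Step 2: $\|f^{*}|L_{p}(\Rn\setminus S)\|$ is at most a constant times \eqref{R}.} Let $k\ge2$ and $0<\delta(z)\le2^{-k}$. Then $\widetilde z\in\partial S$. Each $x\in S\cap Q_{k}(\widetilde z)$ lies in $\Sigma_{k-2}\cap Q_{k-2}(z)$ and satisfies $Q_{k}(z)\subset Q_{k-2}(x)$. Thus $\omega_{k}(z)\lesssim2^{k}\mathcal{E}_{k-2}(x)$ by \eqref{const}, \eqref{M3} and \eqref{size}. Averaging over these $x$ gives
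$$
\omega_{k}(z)^{p}\lesssim2^{k(p+d)}\int_{\Sigma_{k-2}\cap Q_{k-2}(z)}\mathcal{E}_{k-2}^{p}\,d\mu_{k-2}.
$$
This also holds when $\delta(z)>2^{-k}$, as the left side is then zero. Integrate over $\Rn\setminus S$ using \eqref{F2}, and sum over $k$. Since $(f^{*})^{p}\le\sum_{k\ge2}\omega_{k}^{p}$, the estimate follows.
\end{proof}

\section{Appendix}

\begin{Th}\label{Frostman}
Every nonempty closed $d$-thick set $S$ carries a $d$-regular system of measures.
\end{Th}

\begin{proof}
Let $\mathcal{D}_{k}$ be the family of half-open dyadic cubes of side $2^{-k}$, and write $\ell(Q)$ for the side of $Q$. For a dyadic cube $Q$ put $h(Q):=\inf\sum_{i}\ell(P_{i})^{d}$, over all coverings of $S\cap Q$ by dyadic cubes $P_{i}\subset Q$. In particular $h(Q)=0$ if $S\cap Q=\emptyset$. Let $H(Q)$ be the sum of $h(Q')$ over the $2^{n}$ children $Q'$ of $Q$.

A covering either contains $Q$ or splits into coverings for the children. So $h(Q)=\min\{\ell(Q)^{d},H(Q)\}$. Since $H(Q)\le2^{n-d}\ell(Q)^{d}$, we get
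\begin{equation}\label{hH}
h(Q)\le H(Q)\le2^{n-d}h(Q).
\end{equation}

If $h(Q)>0$, choose a child $Q'$ at random with probability $h(Q')/H(Q)$. Then choose a child of $Q'$ by the same rule, and continue. All the chosen cubes meet the closed set $S$, so their closures shrink to a point of $S\cap\overline{Q}$. Let $\pi_{Q}$ be the distribution of this point. If $h(Q)=0$, put $\pi_{Q}=0$. Conditioning on the first choice gives $H(Q)\pi_{Q}=\sum_{Q'}h(Q')\pi_{Q'}$. Define
$$
\mu_{k}:=\sum_{Q\in\mathcal{D}_{k}}h(Q)\,\pi_{Q},\qquad\text{so that}\qquad\mu_{k+1}=\sum_{Q\in\mathcal{D}_{k}}H(Q)\,\pi_{Q}.
$$
Then \eqref{M3} follows from \eqref{hH}.

To prove \eqref{M1}, take $j\ge k$ with $2^{-j-1}<r\le2^{-j}$. The ball $B(x,r)$ meets the closures of at most $4^{n}$ cubes of $\mathcal{D}_{j}$. Hence
$$
\mu_{k}(B(x,r))\le\mu_{j}(B(x,r))\le4^{n}2^{-jd}\le8^{n}r^{d}.
$$

To prove \eqref{M2}, let $x\in S$ and fix $m$ with $2^{m}\ge2\sqrt n$. The cubes $Q\in\mathcal{D}_{k+m}$ that meet $B(x,2^{-k-1})$ have their closures in $B(x,2^{-k})$. Each satisfies $\Hd_{\infty}(S\cap Q)\le n^{d/2}h(Q)$, because a cube of side $\ell$ lies in a ball of radius $\sqrt n\,\ell$. Summing over these cubes, we obtain
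\begin{align*}
2^{mn}\mu_{k}(B(x,2^{-k}))&\ge\mu_{k+m}(B(x,2^{-k}))\ge\sum_{Q}h(Q)\\
&\ge n^{-d/2}\,\Hd_{\infty}(S\cap B(x,2^{-k-1}))\ge\varepsilon\,n^{-d/2}\,2^{-(k+1)d}.\qedhere
\end{align*}
\end{proof}

\end{document}
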